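\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\ones}{\mathbf 1}
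\newcommand{\cC}{\mathcal C}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks[2]

\title[Asymptotically optimal volume bounds]{Asymptotically optimal volume bounds for graphs with positive Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ding, Liu, and Zhou bounded the stationary entropy, and hence the volume, of a weighted graph satisfying $\CD(K,\infty)$ in terms of $K>0$, the maximum weighted degree $D$, and the maximum combinatorial degree $d$. Hypercubes attain their bound when $Kd=2D$. Under the same hypotheses, we find the leading term of the optimal bound at both ends of the curvature range. For $Kd>2D$ we prove a strictly smaller explicit bound, which complete graphs attain asymptotically. For fixed $d$ and $D/K\to\infty$, we lower the leading term from $\frac d2\log(D/K)$ to the optimal $\frac12\lfloor d/2\rfloor\log(D/K)$, with no restriction on the weights.
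\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Bishop's theorem bounds the volume of a closed manifold with $\operatorname{Ric}\ge K>0$ by that of a round sphere. As spheres can be rescaled, the bound is sharp for every $K$. Graphs offer no such family of models. The hypercube is extremal at one ratio of curvature to degree, and it carries no information about the others. This article determines how the largest possible volume behaves when that ratio is large and when it is small.

\subsection{Bakry--\'Emery curvature and volume}
The curvature condition $\CD(K,\infty)$ goes back to Bakry and \'Emery \cite{BE,BGL}; for graphs see \cite{LinYau,CLP}. Positive curvature bounds the diameter \cite{LMP18}, and hypercubes are extremal for that bound \cite{LMP}. The corresponding volume bound is due to Ding, Liu, and Zhou \cite{DLZ1}.

Let $G=(V,b,m)$ be a finite connected weighted graph with $|V|\ge2$, symmetric edge weights $b$, and positive vertex masses $m$. Write
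\[
 q(x,y)=\frac{b(x,y)}{m(x)},\qquad Lf(x)=\sum_{y\sim x}q(x,y)(f(y)-f(x)),\qquad \Deg(x)=\sum_{y\sim x}q(x,y).
\]
Let $d_x$ be the number of neighbors of $x$, and put $d=\max_x d_x$ and $D=\max_x\Deg(x)$. With $\vol(G)=\sum_xm(x)$, the stationary measure is $\pi=m/\vol(G)$, and its entropy is $H(\pi)=-\sum_x\pi(x)\log\pi(x)$. The $\pi$-averages of $d_x$ and $\Deg(x)$ are denoted by $d_\pi$ and $D_\pi$. Since
\[
 \log\frac{\vol(G)}{m_{\max}}\le H(\pi),\qquad m_{\max}=\max_xm(x),
\]
every upper bound for the entropy is a volume bound. The main theorem of \cite{DLZ1} states that $\CD(K,\infty)$ with $K>0$ implies
\begin{equation}\label{eq:DLZ}
 H(\pi)\le d\,\frac{F(a)}a,\qquad a=\frac{Kd}{2D},\qquad
 F(a)=\frac a2\int_0^1\frac{\log(a(1-s^2))}{a(1-s^2)-1}\dd s.
\end{equation}
At $a=1$ this reads $H(\pi)\le d\log2$, with equality for hypercubes. At the two ends of the range,
\begin{equation}\label{eq:F-asymptotics}
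 \frac{F(a)}a\sim\frac{(\log a)^2}{8a}\quad(a\to\infty),\qquad
 \frac{F(a)}a\sim\frac12\log\frac1a\quad(a\to0).
\end{equation}

\subsection{Main results}
We improve \eqref{eq:DLZ} at both ends without adding a hypothesis. Let $h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}[Large curvature]\label{thm:large}
Suppose that $G$ satisfies $\CD(K,\infty)$ and that $a=Kd/(2D)\ge1$. Define $p\in(0,\frac12]$ by $4p(1-p)=1/a$. Then
\begin{equation}\label{eq:large}
 H(\pi)\le d\,h(p).
\end{equation}
The same statement holds with $(d_\pi,D_\pi)$ in place of $(d,D)$. Moreover, $h(p)<F(a)/a$ for every $a>1$.
\end{theorem}

As $a\to\infty$ we have $h(p)\sim(\log a)/(4a)$, which saves a factor $\frac12\log a$ over \eqref{eq:DLZ}. For complete graphs of growing size, the ratio of the two sides of \eqref{eq:large} tends to $1$ (Example~\ref{ex:complete}).

\begin{theorem}[Small curvature]\label{thm:small}
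Suppose that $G$ satisfies $\CD(K,\infty)$ with $K>0$, and put $\Lambda=\log(2D/K)$. Then
\begin{equation}\label{eq:small}
 H(\pi)\le\frac\Lambda2\sum_{x\in V}\pi(x)\Bigl\lfloor\frac{d_x}2\Bigr\rfloor+C_d\sqrt{1+\Lambda}
 \le\frac12\Bigl\lfloor\frac d2\Bigr\rfloor\Lambda+C_d\sqrt{1+\Lambda},
\end{equation}
where $C_d$ depends only on $d$.
\end{theorem}

Here $\Lambda\ge0$, because the diameter is at most $2D/K$ \cite{LMP18}. The leading coefficient in \eqref{eq:small} is at most half of that in \eqref{eq:DLZ}, and it is optimal for every $d$ (Example~\ref{ex:paths}).

For unweighted graphs, Theorem~\ref{thm:large} extends the bound $|V|\le2^{\bar d}$ of \cite{DLZ1} from $K=2$ to all $K\ge2$.

\begin{corollary}\label{cor:unweighted}
Let $G$ be a finite connected simple graph with $|V|\ge2$ and average degree $\bar d$. If its unnormalized Laplacian satisfies $\CD(K,\infty)$ with $K\ge2$, then
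\[
 |V|\le\exp\Bigl(\bar d\,h\Bigl(\frac{1-\sqrt{1-2/K}}2\Bigr)\Bigr)\le(2\ee K)^{\bar d/(2K-2)}.
\]
\end{corollary}

By comparison, Cartesian powers of the complete graph on $2K-2$ vertices satisfy $\CD(K,\infty)$ and have $(2K-2)^{\bar d/(2K-3)}$ vertices.

Our results identify leading terms only. We do not determine the exact optimum for a fixed $a\ne1$, and in particular we do not know whether these Cartesian powers are exactly extremal among unweighted graphs. We also do not know whether the error in \eqref{eq:small} can be made bounded in $\Lambda$. The constant $C_d$ given by our proof is very large.

\subsection{Proof strategy and related work}
Following \cite{DLZ1}, we write $H(\pi)$ as the total entropy produced by the heat flow and use the $\chi^2$ estimate along edges proved there. For Theorem~\ref{thm:large} we add a second constraint, obtained by applying the gradient estimate to the logarithm of the heat kernel. This is a discrete form of the duality between gradient estimates and decay of Fisher information; compare \cite{AGS}.

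For Theorem~\ref{thm:small}, the closest earlier work concerns nonnegative curvature. Volume doubling was proved for edge-regular graphs by Blachar, Pajot, and Salez \cite{BPS}, and for unweighted graphs of bounded degree by Guo, Huang, and Huang \cite{GHH}. Ding, Liu, and Zhou \cite{DLZ2} then found the sharp growth exponent $\lfloor d/2\rfloor$. They show that harmonic functions with constant gradient norm form a space of dimension at most $\lfloor d/2\rfloor$, and they deduce a logarithmic entropy bound. Thus the number $\lfloor d/2\rfloor$ and its link with entropy are due to them. Their constants depend on a lower bound for the transition probabilities and on the ratio of the vertex masses. Neither quantity is controlled by $K$, $D$, and $d$, and both degenerate in Example~\ref{ex:paths}.

Our task is to do without these two assumptions, when the jump rates may occupy arbitrarily many scales. The main tool is Proposition~\ref{prop:third}, whose constant is absolute. It says that the increments of an almost harmonic function have a small third moment at each scale that is isolated from larger jumps. A subspace of $\R^n$ on which a positively weighted sum of cubes vanishes has dimension at most $n/2$; this is the classical bound behind cubature formulas and designs of degree three \cite{Moller,DGS}. Together these facts bound the rank of the gradients of the heat flow. In place of a Harnack inequality we use a variance bound for the logarithm of the heat kernel, an idea taken from Salez's work on cutoff \cite{Salez}.

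\section{Preliminaries}\label{sec:preliminaries}
Put $\nabla_yf(x)=f(y)-f(x)$. We regard $\nabla f(x)$ as a vector in the space $\ell^2_x$ of functions on the neighbors of $x$, with inner product $\langle v,w\rangle=\sum_yq(x,y)v(y)w(y)$ and norm $|\cdot|$. Set
\[
 2\Gamma(f,g)=\langle\nabla f,\nabla g\rangle,\qquad
 2\Gamma_2(f,g)=L\Gamma(f,g)-\Gamma(f,Lg)-\Gamma(Lf,g).
\]
The condition $\CD(K,\infty)$ requires $\Gamma_2(f,f)\ge K\Gamma(f,f)$ for all real $f$. The norms $\|\cdot\|_r$ are taken in $L^r(\pi)$, and $\|\nabla f\|_2^2=\int|\nabla f|^2\dd\pi$. Since $\pi(x)q(x,y)$ is symmetric,
\begin{equation}\label{eq:parts}
 \int\langle\nabla f,\nabla g\rangle\dd\pi=-2\int fLg\dd\pi,\qquad
 \int\Gamma_2(f,f)\dd\pi=\|Lf\|_2^2.
\end{equation}

Let $P_t=\ee^{tL}$ and $p_t^x(z)=P_t\ones_{\{z\}}(x)$. For $t>0$, the density $g_t^z(x)=p_t^x(z)/\pi(z)$ is positive, is symmetric in $x$ and $z$, and solves the heat equation. The probability measure $\mu_t(x,z)=\pi(x)p_t^x(z)$ on $V\times V$ is also symmetric.

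We recall the standard semigroup estimates \cite{BGL,LinLiu}. When $K=0$, the quotient $(\ee^{2Kt}-1)/(2K)$ means $t$.

\begin{lemma}\label{lem:semigroup}
Under $\CD(K,\infty)$ with $K\ge0$, for all $f$, $x$, and $t>0$,
\begin{gather}
 |\nabla P_tf|^2\le\ee^{-2Kt}P_t|\nabla f|^2,\label{eq:gradient}\\
 \frac{\ee^{2Kt}-1}{2K}\,|\nabla P_tf|^2(x)\le\Var_{p_t^x}(f)\le t\,P_t|\nabla f|^2(x).\label{eq:poincare}
\end{gather}
\end{lemma}

For fixed $x$ and $t$, define $\xi_z=\nabla g_t^z(x)/g_t^z(x)\in\ell^2_x$, so that $\xi_z(y)=p_t^y(z)/p_t^x(z)-1$. The next lemma is the vector form of \cite[Proposition~4.1]{DLZ1}.

\begin{lemma}\label{lem:fisher}
Under $\CD(K,\infty)$ with $K\ge0$, for every $v\in\ell^2_x$,
\begin{equation}\label{eq:fisher}
 \sum_zp_t^x(z)\langle\xi_z,v\rangle^2\le\frac{2K}{\ee^{2Kt}-1}|v|^2\le\frac{|v|^2}t.
\end{equation}
In particular, $\chi^2(p_t^y\Vert p_t^x):=\sum_zp_t^x(z)\xi_z(y)^2$ satisfies
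\begin{equation}\label{eq:chi}
 q(x,y)\chi^2(p_t^y\Vert p_t^x)\le\frac{2K}{\ee^{2Kt}-1}\le\frac1t\qquad(y\sim x).
\end{equation}
\end{lemma}
\begin{proof}
Let $f(z)=\langle\xi_z,v\rangle$. The left side of \eqref{eq:fisher} equals both $\Var_{p_t^x}(f)$ and $\langle\nabla P_tf(x),v\rangle$. Apply Cauchy--Schwarz and \eqref{eq:poincare}. For \eqref{eq:chi}, take $v=\ones_{\{y\}}$.
\end{proof}

\section{Entropy production and concentration}\label{sec:entropy}
Assume $\CD(K,\infty)$ with $K\ge0$. Let $H_t(x)=H(p_t^x)$, and write $\KL$ for relative entropy. Differentiation gives
\begin{equation}\label{eq:production}
 (\partial_t-L)H_t=\sigma_t,\qquad \sigma_t(x):=\sum_{y\sim x}q(x,y)\KL(p_t^y\Vert p_t^x).
\end{equation}
Since $H_0=0$ and $H_t\to H(\pi)$, we recover the identity used in \cite{DLZ1}:
\begin{equation}\label{eq:total}
 H(\pi)=\int_0^\infty\!\!\int\sigma_t\dd\pi\dd t.
\end{equation}
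Jensen's inequality gives $\KL\le\log(1+\chi^2)$. By \eqref{eq:chi}, therefore,
\begin{equation}\label{eq:crude}
 \KL(p_t^y\Vert p_t^x)\le\log\Bigl(1+\frac1{q(x,y)t}\Bigr),\qquad
 0\le\sigma_t\le\frac{2Kd}{\ee^{2Kt}-1}\le\frac dt.
\end{equation}

On triples $(x,y,z)$ with $x\sim y$, define a measure and a function by
\[
 \nu_t(x,y,z)=\pi(x)q(x,y)\frac{p_t^x(z)+p_t^y(z)}2,\qquad
 \rho(x,y,z)=\frac12\Bigl|\log\frac{p_t^y(z)}{p_t^x(z)}\Bigr|.
\]
Symmetrizing in $x$ and $y$, we obtain
\begin{align}
 \int\sigma_t\dd\pi&=-\sum_z\pi(z)\int g_t^zL\log g_t^z\dd\pi=2\int\rho\tanh\rho\dd\nu_t,\label{eq:nu1}\\
 \sum_{x,z}\mu_t(x,z)|\nabla\log g_t^z|^2(x)&=4\int\rho^2\dd\nu_t,\label{eq:nu2}\\
 4\int\sinh^2\rho\dd\nu_t&=\sum_x\pi(x)\sum_{y\sim x}q(x,y)\chi^2(p_t^y\Vert p_t^x)\le\frac{2Kd_\pi}{\ee^{2Kt}-1}.\label{eq:nu3}
\end{align}

\begin{proposition}\label{prop:dual}
For every $t>0$,
\[
 \Bigl(\int\rho\tanh\rho\dd\nu_t\Bigr)^2\le D_\pi\,\ee^{-2Kt}\int\rho^2\dd\nu_t.
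\]
\end{proposition}
\begin{proof}
Let $f_z=\log g_t^z$. Since $g_t^z\pi=p_t^z$, Cauchy--Schwarz and \eqref{eq:gradient} give
\[
 -\int g_t^zLf_z\dd\pi=-LP_tf_z(z)\le\sqrt{\Deg(z)}\,|\nabla P_tf_z|(z)
 \le\ee^{-Kt}\sqrt{\Deg(z)\,P_t|\nabla f_z|^2(z)}.
\]
Average over $z$ with respect to $\pi$, apply Cauchy--Schwarz again, and use \eqref{eq:nu1} and \eqref{eq:nu2}.
\end{proof}

The next lemma says that, on average over $z$, the density $g_s^z$ stays near one level during a bounded interval of logarithmic time.

\begin{lemma}\label{lem:concentration}
Put $\lambda_z=\exp\KL(p_1^z\Vert\pi)$ and $X_s(x,z)=\log(g_s^z(x)/\lambda_z)$. Then
\[
 \E_{\mu_s}X_s^2\le100\,d^2\qquad\text{for }s\in\{1,4\}.
\]
\end{lemma}
\begin{proof}
Let $I_s(z)=\KL(p_s^z\Vert\pi)$, the mean of $\log g_s^z$ under $p_s^z$. Apply the upper bound in \eqref{eq:poincare} at $z$ to $\log g_s^z$. With \eqref{eq:nu2}, \eqref{eq:nu3}, and $\rho\le\sinh\rho$, this gives
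\begin{equation}\label{eq:varentropy}
 \E_{\mu_s}\bigl(\log g_s^z(x)-I_s(z)\bigr)^2\le4s\int\rho^2\dd\nu_s\le d.
\end{equation}
This settles $s=1$. By symmetry, \eqref{eq:varentropy} also holds with $I_s(x)$ in place of $I_s(z)$. Hence $\E_{\mu_1}(I_1(x)-I_1(z))^2\le4d$. It follows that $\|P_1I_1-I_1\|_2\le2\sqrt d$, and then $\|P_3I_1-I_1\|_2\le6\sqrt d$.

Since $I_s=-H_s-P_s\log\pi$, equation \eqref{eq:production} gives $(\partial_s-L)I_s=-\sigma_s$. Thus $0\le P_3I_1-I_4\le d\log4$ by \eqref{eq:crude}. The $L^2(\mu_4)$-norm of $X_4$ is therefore at most $7\sqrt d+d\log4\le10d$.
\end{proof}

\section{Volume comparison for large curvature}\label{sec:large}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
We use only $d\ge d_\pi$ and $D\ge D_\pi$, so both versions of the theorem are proved together. Fix $t>0$ and put
\[
 \eps=\ee^{-2Kt},\qquad\beta=\frac{a\eps}{1-\eps},\qquad\nu=\frac{\nu_t}D,\qquad
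 A=\int\rho\tanh\rho\dd\nu=\frac1{2D}\int\sigma_t\dd\pi.
\]
Proposition~\ref{prop:dual} and \eqref{eq:nu3} give
\begin{equation}\label{eq:constraints}
 A^2\le\eps\int\rho^2\dd\nu,\qquad\int\sinh^2\rho\dd\nu\le\beta.
\end{equation}
As $a\ge1$, there is $\rho_*>0$ with $\cosh^2\rho_*=a/(1-\eps)=\beta/\eps$. We claim that
\begin{equation}\label{eq:A}
 A\le\eps\rho_*\coth\rho_*=\beta\,\frac{2\rho_*}{\sinh2\rho_*}.
\end{equation}
We may assume $A>0$. Let $\widetilde\E$ be expectation under the probability measure $A^{-1}\rho\tanh\rho\dd\nu$, and let $\bar\rho=(\widetilde\E\rho^2)^{1/2}$. As a function of $\rho^2$, the quantity $\rho\coth\rho$ is increasing and concave, by the partial fraction expansion of $\coth$. The quantity $\sinh(2\rho)/(2\rho)$ is increasing and convex in $\rho^2$, by its power series. So \eqref{eq:constraints} and Jensen's inequality yield
\[
 A\le\eps\,\widetilde\E[\rho\coth\rho]\le\eps\bar\rho\coth\bar\rho,\qquad
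 \frac\beta A\ge\widetilde\E\,\frac{\sinh2\rho}{2\rho}\ge\frac{\sinh2\bar\rho}{2\bar\rho}.
\]
The first inequality proves \eqref{eq:A} if $\bar\rho\le\rho_*$, and the second proves it otherwise.

Let $r(t)=\tanh\rho_*=\sqrt{1-(1-\eps)/a}$. Then $r'=-K\eps/(ar)$, so
\[
 \int\sigma_t\dd\pi\le2D\eps\,\frac{\artanh r}r=\frac{\mathrm d}{\mathrm dt}\Bigl[d\,h\Bigl(\frac{1-r(t)}2\Bigr)\Bigr].
\]
We have $r(0)=1$ and $(1-r(\infty))/2=p$. Now \eqref{eq:large} follows from \eqref{eq:total}.

For the last assertion, define $\varphi$ by $\varphi(\sinh^2\rho)=\rho\tanh\rho$. By \cite[Section~4]{DLZ1}, $\varphi$ is strictly concave and $dF(a)/a=2D\int_0^\infty\varphi(\beta)\dd t$. The right side of \eqref{eq:A} equals $\vartheta\varphi(\beta/\vartheta)$, where $\vartheta=\beta/\sinh^2\rho_*=a\eps/(a-1+\eps)$. If $a>1$, then $\vartheta<1$. Since $\varphi(0)=0$, we get $\vartheta\varphi(\beta/\vartheta)<\varphi(\beta)$, and integration in $t$ gives $h(p)<F(a)/a$.
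\end{proof}

\section{Third moments of almost harmonic functions}\label{sec:third}
In this section $G$ satisfies $\CD(0,\infty)$, and $\lesssim$ hides absolute constants. Define
\[
 \Phi(v)=2\sin v-\sin2v,\qquad\Theta(v)=\int_0^1(1-\cos\beta v)^2\dd\beta.
\]
The function $\Phi$ is odd, and
\begin{equation}\label{eq:shapes}
 \Phi(v)=v^3+O(|v|^5),\qquad|\Phi(v)|\lesssim\min\{|v|^3,1\},\qquad
 \min\{v^4,1\}\lesssim\Theta(v)\le\min\{v^4,4\}.
\end{equation}
Given a real function $u$, we abbreviate $q=q(x,y)$ and $v=\nabla_yu(x)$ in sums over $y\sim x$. We write $[s]_c$ for the point of $[-c,c]$ nearest to $s$.

\begin{proposition}\label{prop:third}
Let $0<\eta\le1$. Suppose that $|\nabla u|\le1$ at every vertex, $\|Lu\|_2\le\eta$, and $\|\nabla Lu\|_2\le\eta$. Put $S(x)=\sum_yq\,\Phi(v)$ and $Y(x)=\sum_yq\,\Theta(v)$. Then
\[
 \int_{\{Y\le\eta^2\}}|S|\dd\pi\lesssim\eta^{13/12}.
\]
\end{proposition}

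On this set, Cauchy--Schwarz alone gives $|S|\lesssim\eta$. The point is the larger exponent.

\begin{proof}
\emph{Step 1: a differential identity.}
For $0\le\alpha\le2$, define
\[
 \Psi_\alpha=\sum_yq(\ee^{\ii\alpha v}-1-\ii\alpha v),\qquad
 \Psi'_\alpha=\partial_\alpha\Psi_\alpha=\ii\sum_yqv(\ee^{\ii\alpha v}-1).
\]
Since $\sum_yqv^2\le1$, we have $|\Psi_\alpha|\le\alpha^2/2$ and $|\Psi'_\alpha|\le\alpha$. Let $\psi=\ee^{\ii\alpha u}$ and $W=\Psi_\alpha+\ii\alpha Lu$, and extend $\Gamma$ and $\Gamma_2$ bilinearly to complex functions. For any function $\phi$,
\[
 L(\psi\phi)=\psi\Bigl(W\phi+\sum_yq\ee^{\ii\alpha v}\nabla_y\phi\Bigr),\qquad
 2\Gamma(u,\psi\phi)=\psi\Bigl(-\ii\Psi'_\alpha\phi+\sum_yqv\ee^{\ii\alpha v}\nabla_y\phi\Bigr).
\]
In particular, $L\psi=\psi W$ and $2\Gamma(u,\psi)=-\ii\psi\Psi'_\alpha$. Insert these formulas in the definition of $\Gamma_2(u,\psi)$. The terms containing $W\Psi'_\alpha$ cancel, and we find
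\begin{equation}\label{eq:identity}
 L\Psi'_\alpha=\sum_yq\bigl[(1-\ee^{\ii\alpha v})\nabla_y\Psi'_\alpha+\ii v\ee^{\ii\alpha v}\nabla_y\Psi_\alpha\bigr]+R_\alpha,
\end{equation}
where
\[
 R_\alpha=4\ii\,\psi^{-1}\Gamma_2(u,\psi)+\ii\sum_yq\bigl(\ii\alpha v\ee^{\ii\alpha v}+\ee^{\ii\alpha v}-1\bigr)\nabla_yLu.
\]
The form $\Gamma_2$ is positive semidefinite at each vertex. Cauchy--Schwarz and \eqref{eq:parts} therefore give $\|\Gamma_2(u,\psi)\|_1\le\|Lu\|_2\|L\psi\|_2\lesssim\eta$. The second term of $R_\alpha$ is at most $2\alpha|\nabla Lu|$ in modulus. Hence \eqref{eq:identity} implies
\begin{equation}\label{eq:pointwise}
 |L\Psi'_\alpha|\le\sum_yq|v|\Bigl(\alpha|\nabla_y\Psi'_\alpha|+\int_0^\alpha|\nabla_y\Psi'_\beta|\dd\beta\Bigr)+|R_\alpha|,\qquad\|R_\alpha\|_1\lesssim\eta.
\end{equation}

Put $\delta=\eta^{1/3}$. For $\delta\le\alpha\le2$, let $A=\sup_{\beta\le\alpha}\|\nabla\Psi'_\beta\|_2$. If $\beta\le\alpha$, then \eqref{eq:pointwise} gives $\|L\Psi'_\beta\|_1\lesssim\alpha A+\alpha^3$, while \eqref{eq:parts} gives $\|\nabla\Psi'_\beta\|_2^2\le2\alpha\|L\Psi'_\beta\|_1$. Thus $A^2\lesssim\alpha^2A+\alpha^4$, and
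\begin{equation}\label{eq:global}
 \|\nabla\Psi'_\beta\|_2\lesssim\alpha^2,\qquad\|L\Psi'_\beta\|_1\lesssim\alpha^3\qquad(0\le\beta\le\alpha,\ \ \delta\le\alpha\le2).
\end{equation}

\emph{Step 2: a gain where $Y$ is small.}
Let $\Omega=\{Y<2\eta^2\}$. We claim that
\begin{equation}\label{eq:local}
 \int_\Omega\sum_yq|v|\,|\nabla_y\Psi'_\alpha|\dd\pi\lesssim\delta\qquad(0\le\alpha\le2).
\end{equation}
For $\alpha\le\delta$ this follows from \eqref{eq:global}. Let $\alpha>\delta$. Since $(\alpha/\delta)\|\nabla\Psi'_\delta\|_2\lesssim\delta$, it suffices to prove \eqref{eq:local} with $\Psi'_\alpha$ replaced by $\phi$, the real or imaginary part of $\Psi'_\alpha-(\alpha/\delta)\Psi'_\delta$. We have $|\phi|\le4$ and $\|L\phi\|_1\lesssim1$. Moreover,
\[
 \Bigl|(\ee^{\ii\alpha v}-1)-\frac\alpha\delta(\ee^{\ii\delta v}-1)\Bigr|\lesssim\delta^{-1}\min\{v^2,1\},
\]
so $|\phi|\lesssim\delta^{-1}\sqrt Y$ by Cauchy--Schwarz. Hence $|\phi|\le\kappa$ on $\Omega$, where $\kappa$ is an absolute multiple of $\delta^2$. Testing $L\phi$ against $[\phi]_{2\kappa}$ gives
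\begin{equation}\label{eq:clipped}
 \int_\Omega\sum_yq|\nabla_y\phi|\min\{|\nabla_y\phi|,\kappa\}\dd\pi
 \le\int\langle\nabla\phi,\nabla[\phi]_{2\kappa}\rangle\dd\pi\lesssim\kappa.
\end{equation}

Now split $\int_\Omega\sum_yq|v||\nabla_y\phi|\dd\pi$ into three parts. The terms with $|\nabla_y\phi|\le\kappa$ contribute $O(\sqrt\kappa)=O(\delta)$, by Cauchy--Schwarz and \eqref{eq:clipped}. Those with $|\nabla_y\phi|>\kappa$ and $|v|\le\delta$ contribute $O(\delta)$, again by \eqref{eq:clipped}. For the remaining terms we use $|\nabla_y\phi|\le8$ and
\[
 \sum_{y:|v|>\delta}q|v|\le\Bigl(\sum_{y:|v|>\delta}q\Bigr)^{1/2}\lesssim\delta^{-2}\sqrt Y\lesssim\delta\qquad\text{on }\Omega.
\]
This proves \eqref{eq:local}. By \eqref{eq:pointwise}, it follows that $\int_\Omega|L\Psi'_\alpha|\dd\pi\lesssim\delta$ for $0\le\alpha\le2$.

Next observe that
\[
 Y=\int_0^1\operatorname{Re}\bigl(\tfrac12\Psi_{2\beta}-2\Psi_\beta\bigr)\dd\beta,\qquad
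 S=\operatorname{Im}(2\Psi_1-\Psi_2),\qquad\Psi_\beta=\int_0^\beta\Psi'_\alpha\dd\alpha.
\]
The preceding estimate and \eqref{eq:global} therefore give
\begin{equation}\label{eq:LY}
 \int_\Omega|LY|\dd\pi\lesssim\eta^{1/3},\qquad\|LS\|_1\lesssim1.
\end{equation}

\emph{Step 3: antisymmetry.}
Let $\omega=\min\{1,(2-Y/\eta^2)_+\}$, which vanishes outside $\Omega$, and let $\zeta=[\eta^{-13/12}S]_1$. By \eqref{eq:parts} and \eqref{eq:LY},
\[
 \eta^2\|\nabla\omega\|_2^2\le-\int\langle\nabla\omega,\nabla Y\rangle\dd\pi\lesssim\eta^{1/3},\qquad
 \eta^{13/12}\|\nabla\zeta\|_2^2\le\int\langle\nabla\zeta,\nabla S\rangle\dd\pi\lesssim1.
\]
Hence $\|\nabla(\omega\zeta)\|_2\lesssim\eta^{-5/6}$. Since $\Phi$ is odd,
\[
 \int\omega\zeta S\dd\pi=-\frac12\int\sum_yq\,\Phi(v)\nabla_y(\omega\zeta)\dd\pi
 \le\int_\Omega\sum_yq|\Phi(v)|\,|\nabla_y(\omega\zeta)|\dd\pi.
\]
The inequality holds because the summand is symmetric in $x,y$ and vanishes unless one of them lies in $\Omega$. Put $c=\eta^{11/12}$. By \eqref{eq:shapes}, on $\Omega$ we have
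\[
 \sum_{y:|v|\le c}q\,\Phi(v)^2\lesssim c^2\eta^2,\qquad\sum_{y:|v|>c}q|\Phi(v)|\lesssim\frac{\eta^2}c.
\]
Thus $\int\omega\zeta S\dd\pi\lesssim c\,\eta^{1/6}+\eta^2/c=2\eta^{13/12}$. Finally, $\omega\zeta S\ge0$ everywhere, and $|S|\le\eta^{13/12}+\omega\zeta S$ on $\{Y\le\eta^2\}$.
\end{proof}

\section{The rank of the gradient}\label{sec:rank}
We first give a quantitative form of the bound for cubature formulas mentioned in the introduction.

\begin{lemma}\label{lem:cubic}
Let $U\subset\R^n$ be a subspace with $\dim U>n/2$, and let $c_1,\dots,c_n\ge c>0$. Then some unit vector $w\in U$ satisfies $|\sum_jc_jw_j^3|\ge c/(26n^2)$.
\end{lemma}
\begin{proof}
Let $e_j$ be the orthogonal projection of the $j$th basis vector onto $U$. A standard Gaussian vector in $U$ fails $|\alpha|^2\le2n$ with probability at most $1/2$, and it fails $|\alpha_j|\ge|e_j|/(4n)$ with probability less than $1/(4n)$. So some $\alpha\in U$ satisfies all these inequalities.

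Define $M\beta=(c_j\alpha_j\beta_j)_j$. A unit vector $\beta\in U$ has $|\beta_j|\le|e_j|$, so
\[
 |M\beta|\ge\frac c{4n}\Bigl(\sum_j\beta_j^4\Bigr)^{1/2}\ge\frac c{4n^{3/2}}.
\]
Thus $M$ is injective on $U$. As $2\dim U>n$, there is a unit vector $\beta\in U$ with $M\beta\in U$. At the unit vectors $\alpha/|\alpha|$, $\beta$, and $M\beta/|M\beta|$, the trilinear form associated with $\sum_jc_jw_j^3$ equals $|M\beta|/|\alpha|\ge c/(4\sqrt2\,n^2)$. Polarization loses a factor of at most $9/2$.
\end{proof}

From now on, the constants in $\lesssim$, $\gtrsim$, and $O(\cdot)$ may depend on $d$. Let $B_0=B_0(d)$ be sufficiently large, and fix
\begin{equation}\label{eq:B}
 B\ge\max\{B_0,\log(2+D)\},\qquad Q_*=B^{2(576d)^d}.
\end{equation}
A neighbor $y$ of $x$ is called \emph{fast} if $q(x,y)\ge Q_*$. A superscript $+$ denotes the restriction of a vector in $\ell^2_x$ to the fast neighbors, and $\ell^{2,+}_x$ is the space of these restrictions.

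\begin{proposition}\label{prop:rank}
Assume $\CD(0,\infty)$ and \eqref{eq:B}. Let $\Xi$ be a centered Gaussian random function on $V$ with $\E\,\Xi(x)^2\le1$ for all $x$, and let $\tau\ge1$. There are deterministic subspaces $U_x\subset\ell^{2,+}_x$ with $\dim U_x\le\lfloor d_x/2\rfloor$ such that
\[
 \sum_x\pi(x)\,\E\dist\bigl(\nabla^+P_\tau\Xi(x),U_x\bigr)^2\lesssim B^{-3}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: clusters of rates.}
Put $G_i=B^{(576d)^i}$, so that $Q_*=G_d^2$. Fix $x$ and order its rates $q(x,y)$ increasingly. There are at most $d-1$ ratios of consecutive rates. Hence, for some $i=i(x)\in\{0,\dots,d-1\}$, none of them lies in $(G_i,G_{i+1}]$. Cutting at the ratios greater than $G_{i+1}$ partitions the neighbors of $x$ into clusters. Set
\[
 \gamma=G_i^d\ge B,\qquad\eta=\gamma^{-144},\qquad\text{so that }G_{i+1}=\eta^{-4}.
\]
Let $\cC$ be a cluster containing a fast neighbor, and let $Q$ be the largest power of $2$ not exceeding its smallest rate. Then
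\begin{equation}\label{eq:gap}
 q(x,y)\in[Q,\gamma Q]\quad(y\in\cC),\qquad
 q(x,y)\notin[2\eta^4Q,\eta^{-4}Q]\quad(y\notin\cC),\qquad
 \eta^{-4}\le Q\le D.
\end{equation}
The lower bound on $Q$ follows from $\gamma Q\ge G_d^2$ and $\gamma\le\eta^{-4}\le G_d$.

The Gaussian vector $\mathbf w=\nabla P_\tau\Xi(x)$ has $\E|\mathbf w|^2\le1$ by \eqref{eq:poincare}. Call $x$ \emph{bad of type $(i,Q)$} if, for a cluster $\cC$ as above, the covariance of $\mathbf w|_\cC$ has more than $|\cC|/2$ eigenvalues greater than $B^{-3}$.

If $x$ is not bad, take the direct sum, over the clusters containing a fast neighbor, of the eigenspaces with eigenvalues greater than $B^{-3}$. Let $U_x$ be its restriction to the fast neighbors. Then $\dim U_x\le\lfloor d_x/2\rfloor$ and $\E\dist(\mathbf w^+,U_x)^2\le dB^{-3}$. If $x$ is bad, take $U_x=0$.

By \eqref{eq:B} and \eqref{eq:gap}, there are $O(B)$ types. It therefore suffices to show that the set $\mathcal B$ of bad vertices of one type $(i,Q)$ has $\pi(\mathcal B)\lesssim B^{-4}$.

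\emph{Step 2: large third moments at bad vertices.}
Let $x\in\mathcal B$, with cluster $\cC$, and define on $\ell^2_x$ the cubic form
\[
 T(w)=\sqrt Q\sum_{y\in\cC}q(x,y)w(y)^3.
\]
In the orthonormal coordinates $\sqrt{q(x,y)}\,w(y)$, its coefficients lie in $[\gamma^{-1/2},1]$. Apply Lemma~\ref{lem:cubic} to the span of the eigenvectors with eigenvalues greater than $B^{-3}$. We obtain a unit vector $w_0$ in this span with $|T(w_0)|\gtrsim\gamma^{-1/2}$.

In distribution, $\mathbf w|_\cC=B^{-3/2}Nw_0+\mathbf w'$, where $N$ is standard normal and independent of $\mathbf w'$. Given $\mathbf w'$, the value $T(\mathbf w)$ is a cubic polynomial in $N$ with leading coefficient $B^{-9/2}T(w_0)$. With probability at least $3/4$, the variable $N$ has distance at least $1/10$ from each of its three roots. On this event,
\[
 |T(\mathbf w/B)|\gtrsim B^{-15/2}\gamma^{-1/2}\ge\gamma^{-8}.
\]

Now let $u=B^{-1}P_\tau[\Xi]_B$, a random function that does not depend on $x$. By \eqref{eq:poincare} and the spectral theorem,
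\begin{equation}\label{eq:u}
 |\nabla u|\le1,\qquad\|Lu\|_2\le1,\qquad\|\nabla Lu\|_2\le1.
\end{equation}
The Gaussian tail bound and \eqref{eq:poincare} give $\E|\nabla u(x)-\mathbf w/B|^2\le\ee^{-B^2/2}$. So $|\nabla u(x)-\mathbf w/B|\le2\ee^{-B^2/4}$ with probability at least $3/4$. The form $T$ is $12$-Lipschitz on the ball of radius $2$, and $\gamma$ is at most a power of $B$ depending on $d$. For large $B_0$ we conclude that
\begin{equation}\label{eq:T-large}
 |T(\nabla u(x))|\gtrsim\gamma^{-8}\qquad\text{with probability at least }1/2.
\end{equation}

\emph{Step 3: bad vertices are rare.}
Put $\theta=\eta\sqrt Q$, so that $\theta\ge1/\eta$ by \eqref{eq:gap}. Consider the function $\theta u$ on the graph with Laplacian $\theta^{-2}L$. By \eqref{eq:u}, it satisfies the hypotheses of Proposition~\ref{prop:third} with parameter $\eta'=3\sqrt d\,\eta\le1$. With $v=\nabla_yu(x)$, the functions in that proposition are
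\[
 Y=\theta^{-2}\sum_yq\,\Theta(\theta v),\qquad S=\theta^{-2}\sum_yq\,\Phi(\theta v).
\]
Let $x\in\mathcal B$. We use \eqref{eq:shapes} and \eqref{eq:gap}, together with $\sum_yqv^2\le1$ and $|v|\le q^{-1/2}$. The neighbors with $q\ge Q$ contribute at most $\theta^2/Q=\eta^2$ to $Y(x)$, and the others contribute at most $8d\eta^2$. Hence $Y(x)\le\eta'^2$.

To $S(x)$, the cluster $\cC$ contributes $\eta T(\nabla u(x))+O(\eta^3)$. The neighbors with larger rates contribute $O(\eta^3)$, and those with smaller rates contribute $O(\eta^2)$. Thus
\[
 S(x)=\eta\bigl(T(\nabla u(x))+O(\eta)\bigr).
\]
Since $\eta=\gamma^{-144}$, \eqref{eq:T-large} gives $\E|S(x)|\gtrsim\eta\gamma^{-8}$ for large $B_0$. Taking expectations in Proposition~\ref{prop:third}, we get $\pi(\mathcal B)\,\eta\gamma^{-8}\lesssim\eta^{13/12}$. Therefore $\pi(\mathcal B)\lesssim\gamma^{-4}\le B^{-4}$.
\end{proof}

\section{Volume comparison for small curvature}\label{sec:small}
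Write $k_\pi=\sum_x\pi(x)\lfloor d_x/2\rfloor$. We estimate the entropy produced along fast edges during one dyadic time interval.

\begin{proposition}\label{prop:block}
Assume $\CD(0,\infty)$ and \eqref{eq:B}. Then
\begin{equation}\label{eq:block}
 \int_2^4\sum_x\pi(x)\sum_{y\text{ fast}}q(x,y)\KL(p_s^y\Vert p_s^x)\dd s\le\frac{k_\pi}2\log2+O\Bigl(\frac1{\log B}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Take $\lambda_z$ and $X_s$ from Lemma~\ref{lem:concentration}, and put $\ell=\log B$. For $s\ge1$, split $g_s^z=w_s^z+r_s^z$, where
\[
 w_s^z=P_{s-1}\min\{g_1^z,B\lambda_z\},\qquad r_s^z=P_{s-1}(g_1^z-B\lambda_z)_+.
\]
We omit $s$ and $z$ when they are clear. By \eqref{eq:poincare},
\begin{equation}\label{eq:w}
 |\nabla w|\le B\lambda\qquad(2\le s\le4).
\end{equation}
For $f>0$, let $j(f)(x,y)=\nabla_yf(x)\,\nabla_y\log f(x)$, and let $j(0)=0$. Then $j(f)$ equals $(\nabla_yf)^2$ divided by the logarithmic mean of $f(x)$ and $f(y)$. This mean is increasing in both arguments and lies between them. Finally, set
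\[
 \avg{\,\cdot\,}=\int_2^4\sum_{x,y,z}\pi(x)\pi(z)q(x,y)(\,\cdot\,)\dd s.
\]

\emph{Step 1: high and low levels produce little entropy.}
We show that
\begin{equation}\label{eq:levels}
 \avg{j(r)}\lesssim\frac1\ell,\qquad
 \avg{j(g)\ones_{\{g(x),g(y)\le2\lambda/B\}}}\lesssim\frac1\ell.
\end{equation}
Differentiating $\int r\log(r/\lambda)\dd\pi$ in $s$ gives
\[
 \frac12\avg{j(r)}\le\sum_z\pi(z)\int\Bigl(r_1\log\frac{r_1}\lambda-r_4\log\frac{r_4}\lambda\Bigr)\dd\pi.
\]
The first term is at most $\E_{\mu_1}[X_1\ones_{\{X_1>\ell\}}]\lesssim1/\ell$ by Lemma~\ref{lem:concentration}. For the second, put $\vartheta=r_4/g_4\in[0,1]$. Conservation of mass gives $\E_{\mu_4}\vartheta\le\mu_1(X_1>\ell)\lesssim\ell^{-2}$. The second term therefore satisfies
\[
 \E_{\mu_4}\Bigl[\vartheta\log\frac1\vartheta-\vartheta X_4\Bigr]\le\E_{\mu_4}\bigl[\sqrt\vartheta\,(1+|X_4|)\bigr]\lesssim\frac1\ell.
\]

For the other estimate in \eqref{eq:levels}, put $c=2\lambda/B$ and $f(\alpha)=\int_0^\alpha\min\{\log(\beta/c),0\}\dd\beta$. This function is convex and nonpositive. The product $\nabla_yg\,\nabla_yf'(g)$ is nonnegative, and it equals $j(g)$ when $g(x),g(y)\le c$. Differentiating $\int f(g)\dd\pi$ shows that half of the quantity to be estimated is at most
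\[
 -\sum_z\pi(z)\int f(g_4^z)\dd\pi
 =\E_{\mu_4}\Bigl[\Bigl(1+\log\frac c{g_4}\Bigr)\ones_{\{g_4\le c\}}+\frac c{g_4}\ones_{\{g_4>c\}}\Bigr].
\]
The expression in brackets is at most $2B^{-1/2}$ when $X_4\ge-\ell/2$, and at most $1+|X_4|$ otherwise. Its mean is $O(1/\ell)$ by Lemma~\ref{lem:concentration}.

\emph{Step 2: reduction to small ratios.}
Let $\psi(\alpha)=(1+\alpha)\log(1+\alpha)-\alpha$. The left side of \eqref{eq:block} is
\[
 \avg{g(x)\psi(\xi_z(y))\ones_{\{y\text{ fast}\}}}.
\]
We have $\psi(\alpha)\le\min\{\alpha^2,(1+|\alpha|)\alpha^2/2\}$ and $g(x)\psi(\xi_z(y))\le j(g)$. For each $s$ and $x$, define
\[
 Z_x=\{z:\ g^z(x)\ge\lambda_z/B\ \text{ and }\ |\xi_z(y)|\le1/B\text{ for all fast }y\}.
\]
Consider the terms with $y$ fast and $z\notin Z_x$.

If $|\nabla_yg|\ge2|\nabla_yw|$, then $|\nabla_yr|\ge|\nabla_yg|/2$. Since $r\le g$, this gives $j(g)\le4j(r)$. By \eqref{eq:levels}, these terms and the terms with $g(x),g(y)\le2\lambda/B$ contribute $O(1/\ell)$.

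For the other terms, \eqref{eq:w} gives $|\nabla_yg|\le2B\lambda Q_*^{-1/2}\le\lambda/B$. As one of $g(x),g(y)$ exceeds $2\lambda/B$, we get $g(x)\ge\lambda/B$, and so $q(x,y)\xi_z(y)^2\le4B^4$. Because $z\notin Z_x$, some fast $y'$ has $|\xi_z(y')|>1/B$. By \eqref{eq:chi}, the set of such $z$ has $p_s^x$-measure at most $dB^2/Q_*$. These terms thus contribute $O(B^6/Q_*)=O(1/B)$.

It follows that the left side of \eqref{eq:block} is at most
\begin{equation}\label{eq:bulk}
 \frac{1+B^{-1}}2\int_2^4\sum_x\pi(x)\sum_{z\in Z_x}p_s^x(z)|\xi_z^+|^2\dd s+O(1/\ell).
\end{equation}

\emph{Step 3: the rank bound.}
Let $(N_z)_{z\in V}$ be independent standard normal variables, and set
\[
 \Xi=\sum_zN_z\Bigl(\frac{\pi(z)}{B\lambda_z}\Bigr)^{1/2}w_1^z.
\]
Then $\E\,\Xi(x)^2\le\sum_z\pi(z)g_1^z(x)=1$. Fix $s\in[2,4]$, take $U_x$ from Proposition~\ref{prop:rank} with $\tau=s-1$, and let $\Pi$ be the orthogonal projection of $\ell^{2,+}_x$ onto $U_x$. Since $\xi_z=(\nabla w+\nabla r)/g(x)$,
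\begin{equation}\label{eq:three}
 |\xi_z^+|^2\le|\Pi\xi_z^+|^2+\frac{2|(1-\Pi)\nabla^+w|^2}{g(x)^2}+\frac{2|\nabla^+r|^2}{g(x)^2}.
\end{equation}
We sum \eqref{eq:three} over $z\in Z_x$ with the weights $p_s^x(z)=\pi(z)g^z(x)$.

Applying \eqref{eq:fisher} to an orthonormal basis of $U_x$ bounds the first sum by $\lfloor d_x/2\rfloor/s$. The second sum is at most
\[
 2B\sum_z\frac{\pi(z)}{\lambda_z}\,|(1-\Pi)\nabla^+w_s^z(x)|^2=2B^2\,\E\dist\bigl(\nabla^+P_{s-1}\Xi(x),U_x\bigr)^2,
\]
whose $\pi$-average is $O(1/B)$ by Proposition~\ref{prop:rank}. In the third sum, $r(x)$ and $r(y)$ are at most $2g(x)$, so $(\nabla_yr)^2/g(x)\le2j(r)$. By \eqref{eq:levels}, its contribution to \eqref{eq:bulk} is $O(1/\ell)$. Since $\int_2^4\mathrm ds/s=\log2$, this proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $B=B_0\ee^{\sqrt\Lambda}$, and define $Q_*$ as in \eqref{eq:B}. We estimate \eqref{eq:total}. By \eqref{eq:crude}, the times $t\ge1/K$ contribute at most $-d\log(1-\ee^{-2})\le d$.

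Put $t_n=2^n/(2D)$, and consider the integers $n\ge0$ with $2t_n<1/K$. There are at most $\Lambda/\log2$ of them, and the intervals $[2t_n,4t_n]$ cover $[1/D,1/K)$. The graph with Laplacian $t_nL$ satisfies $\CD(0,\infty)$ and has maximum weighted degree at most $\ee^\Lambda$. Since $B\ge B_0(1+\Lambda/2)\ge\log(2+\ee^\Lambda)$, Proposition~\ref{prop:block} applies to it. Hence the terms of $\sigma_t$ with $t\in[2t_n,4t_n]$ and $q(x,y)t_n\ge Q_*$ contribute, summed over $n$, at most
\[
 \frac{k_\pi}2\Lambda+O\Bigl(\frac\Lambda{\log B}\Bigr).
\]

Every remaining term with $t<1/K$ has $q(x,y)t\le4Q_*$. By \eqref{eq:crude}, these terms contribute at most
\[
 d\int_0^{4Q_*}\log\Bigl(1+\frac1s\Bigr)\dd s\le d\bigl(1+\log(1+4Q_*)\bigr)\lesssim\log B.
\]
Both $\Lambda/\log B$ and $\log B$ are $O(\sqrt{1+\Lambda})$, and \eqref{eq:small} follows.
\end{proof}

\section{Unweighted graphs and optimality}\label{sec:examples}
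\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
Here $H(\pi)=\log|V|$ and $d_\pi=D_\pi=\bar d$. The averaged form of Theorem~\ref{thm:large} applies with $a=K/2$ and $p(1-p)=1/(2K)$, which gives the first inequality. From $p\le1/2$ we get $p\le1/K$, and then $1/(2K)\le p\le1/(2K-2)$. The second inequality follows from $h(p)\le p\log(\ee/p)$.
\end{proof}

Both examples below use the fact that Cartesian products preserve $\CD(K,\infty)$.

\begin{example}\label{ex:complete}
The complete graph on $n$ vertices, with unit weights and masses, satisfies $\CD((n+2)/2,\infty)$; see \cite{CLP} or \cite[Section~5]{DLZ1}. Given $a\ge1$, take $n=\lceil4a-2\rceil$. Every Cartesian power of this graph has $D=d$, satisfies $\CD(2a,\infty)$, and has
\[
 \frac1d\log\frac{\vol(G)}{m_{\max}}=\frac{H(\pi)}d=\frac{\log n}{n-1}\sim\frac{\log a}{4a}\sim h(p)\qquad(a\to\infty).
\]
So Theorem~\ref{thm:large} is asymptotically optimal, for the volume as well as for the entropy.
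\end{example}

\begin{example}\label{ex:paths}
Give the path $0\sim1\sim\dots\sim n$ the masses $m(i)=\binom ni$ and the weights $b(i,i+1)=(n-i)\binom ni$. It is a quotient of the $n$-dimensional hypercube, satisfies $\CD(2,\infty)$, and has $\Deg\equiv n$; see \cite[Section~4.3]{LMP} and \cite[Section~6]{DLZ1}. Let $d\ge2$ and $k=\lfloor d/2\rfloor$. The $k$th Cartesian power of the path has maximum degree at most $d$, with $K=2$, $D=kn$, and $\Lambda=\log(kn)$. Since $\binom n{\lfloor n/2\rfloor}\le2^n/\sqrt n$,
\[
 H(\pi)\ge\log\frac{\vol(G)}{m_{\max}}\ge\frac k2\log n=\frac k2\Lambda-\frac k2\log k.
\]
For odd $d$, an additional factor equal to a single edge makes the maximum degree exactly $d$ and changes both sides by bounded amounts. Letting $n\to\infty$ shows that the coefficient $\frac12\lfloor d/2\rfloor$ in Theorem~\ref{thm:small} cannot be lowered.
\end{example}

\begin{thebibliography}{99}
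\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. \textbf{43} (2015), 339--404.
\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{BPS} G. Blachar, H. Pajot, and J. Salez, \emph{Edge-regular graphs with non-negative curvature have polynomial growth}, arXiv:2606.11094.
\bibitem{CLP} D. Cushing, S. Liu, and N. Peyerimhoff, \emph{Bakry--\'Emery curvature functions on graphs}, Canad. J. Math. \textbf{72} (2020), 89--143.
\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.
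\bibitem{DLZ1} Y. Ding, S. Liu, and C. Zhou, \emph{Entropy estimates and volume rigidity for graphs with positive Bakry--\'Emery curvature}, arXiv:2610.23417.
\bibitem{DLZ2} Y. Ding, S. Liu, and C. Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010.
\bibitem{GHH} Q. Guo, X. Huang, and Y. C. Huang, \emph{Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522.
\bibitem{LinLiu} Y. Lin and S. Liu, \emph{Equivalent properties of CD inequality on graph}, arXiv:1512.02677.
\bibitem{LinYau} Y. Lin and S.-T. Yau, \emph{Ricci curvature and eigenvalue estimate on locally finite graphs}, Math. Res. Lett. \textbf{17} (2010), 343--356.
\bibitem{LMP18} S. Liu, F. M\"unch, and N. Peyerimhoff, \emph{Bakry--\'Emery curvature and diameter bounds on graphs}, Calc. Var. Partial Differential Equations \textbf{57} (2018), article 67.
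\bibitem{LMP} S. Liu, F. M\"unch, and N. Peyerimhoff, \emph{Rigidity properties of the hypercube via Bakry--\'Emery curvature}, arXiv:1705.06789.
\bibitem{Moller} H. M. M\"oller, \emph{Kubaturformeln mit minimaler Knotenzahl}, Numer. Math. \textbf{25} (1976), 185--200.
\bibitem{Salez} J. Salez, \emph{Cutoff for non-negatively curved Markov chains}, J. Eur. Math. Soc. \textbf{26} (2024), 4375--4392.
\end{thebibliography}
\end{document}
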